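\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bnd}{\partial\Omega}
\newcommand{\ou}{\overline{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{On the diffusion approximation of the stationary radiative transfer equation: a proof by monotone iteration}
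\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a convex body heated by incoming radiation, in local thermodynamic equilibrium and in the Grey approximation. Dematt\`e and Vel\'azquez showed that, as the mean free path tends to zero, the temperature converges locally uniformly to the solution of a Dirichlet problem whose boundary value comes from a half-space problem. We give a short proof of this theorem, with space dependent absorption and merely bounded incoming radiation. After rescaling at a boundary point, the solution is both an increasing and a decreasing limit of functions that depend continuously on the point and on the mean free path, down to mean free path zero. This replaces all estimates on the curved boundary layer. The only results we quote are classical facts about linear elliptic equations.
\end{abstract}

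\tableofcontents

\section{Introduction}

Let $\Omega\subset\RR^3$ be a body which absorbs and emits radiation without scattering it. We write $I_\nu(x,n)$ for the intensity of frequency $\nu$ at $x\in\Omega$ in the direction $n\in\Ss^2$. In local thermodynamic equilibrium the emission is given by the Planck distribution $B_\nu(T)$ at the local temperature $T(x)\geq0$, and
\begin{equation}\label{sigma}
\int_0^\infty B_\nu(T)\,d\nu=\sigma T^4
\end{equation}
for a constant $\sigma>0$. The temperature is stationary when the energy flux $\mathcal F=\int_0^\infty\int_{\Ss^2}nI_\nu\,dn\,d\nu$ has no divergence. If the absorption coefficient $\alpha(x)/\eps$ does not depend on $\nu$ (the Grey approximation) and the body is lit by a distant source $g_\nu(n)$, we obtain the problem
\begin{equation}\label{bvp}
\begin{cases}
n\cdot\nabla_xI_\nu(x,n)=\dfrac{\alpha(x)}{\eps}\big(B_\nu(T(x))-I_\nu(x,n)\big)&x\in\Omega,\\[1mm]
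\nabla_x\cdot\mathcal F=0&x\in\Omega,\\
I_\nu(x,n)=g_\nu(n)&x\in\bnd,\ n\cdot N_x<0.
\end{cases}
\end{equation}
Here $N_x$ is the outer unit normal and $0<\eps\leq1$ is the scale of the mean free path. As in \cite{DV}, the transport equation is understood along characteristics and the temperature is bounded. We will see that there is exactly one such solution, and we denote its temperature by $T_\eps$.

Our aim is to prove the following result, which is Theorem 1.1 of Dematt\`e and Vel\'azquez \cite{DV}. The assumptions on $\alpha$ are those specified in \cite[Section 5.1]{DV}. Their assumption that $\bnd$ has strictly positive curvature is not needed.

\begin{theorem}\label{main}
Let $\Omega\subset\RR^3$ be a bounded convex domain with $C^3$-boundary and let $\alpha\in C^3(\overline\Omega)$ be strictly positive. There is a map
\[
T_\Omega:L^\infty\big(\Ss^2,L^1(\RR_+)\big)\to C(\bnd)
\]
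with the following property. For every $g_\nu\geq0$ with $\int_0^\infty g_\nu\,d\nu\in L^\infty(\Ss^2)$, the temperature $T_\eps$ converges as $\eps\to0$, uniformly on compact subsets of $\Omega$, to the unique non-negative solution $T\in C^2(\Omega)\cap C(\overline\Omega)$ of
\begin{equation}\label{limit}
\begin{cases}
-\Div\Big(\dfrac{4\sigma T^3}{\alpha}\nabla T\Big)=0&\text{in }\Omega,\\[1mm]
T=T_\Omega[g_\nu]&\text{on }\bnd.
\end{cases}
\end{equation}
\end{theorem}

As in \cite{DV}, the value $\sigma T_\Omega[g_\nu](p)^4$ is the limit at infinity of the bounded solution of the half-space equation \eqref{milne} with normal $N_p$. The proof also gives an approximation of $T_\eps^4$ which is uniform on the whole of $\Omega$, see Theorem \ref{uniform}.

\subsection{Motivation and previous results}

After integration in $\nu$, problem \eqref{bvp} becomes the one-speed neutron transport equation with isotropic scattering. The diffusion limit of that equation was studied by Bensoussan, Lions and Papanicolaou \cite{BLP} with probabilistic methods, and by Bardos, Santos and Sentis \cite{BSS}. The half-space problem which selects the boundary value is the classical Milne problem, see \cite{Hopf}.

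The difficulty lies at a curved boundary. The usual method inserts the half-space solution into the equation and estimates the error, but the derivatives of this solution are singular at grazing directions. Wu and Guo \cite{WG} showed that the classical expansion of the intensity can fail in $L^\infty$, and they introduced a geometrically corrected layer; see \cite{Wu} for three dimensions. Li, Lu and Sun \cite{LLS} proved that in a disk the flat problem still gives the right boundary value. Guo and Wu \cite{GW} obtained convergence in $L^2$, with a rate, in general smooth domains, for $\alpha\equiv1$ and regular data. They use a cut-off flat layer, weighted derivative bounds for the Milne problem and energy estimates. Polygons were recently treated by Ouyang and Wu \cite{OW}.

The closest work is \cite{DV}, which uses the integral equation for the temperature (see also \cite{JV}) and the maximum principle. There the half-space problem is analysed by Fourier methods and contour integration. The error caused by flattening the boundary is estimated region by region and absorbed by several explicit supersolutions, first for constant and then for variable $\alpha$.

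We keep the integral equation, but we never estimate this error. The proof has three steps.
\begin{enumerate}
\item The half-space solution has a limit at infinity, because its oscillation shrinks by a fixed factor over each unit of depth.
\item At distance $O(\eps)$ from $\bnd$, the solution converges to the half-space solution. Indeed, it lies between the iterates of the integral operator started from two constants, and each iterate passes to the limit by dominated convergence.
\item These two facts determine the solution on a shell a large but fixed number of mean free paths thick. Every ray from the interior has to cross this shell, so a smooth supersolution of the limit equation is enough to control the interior.
\end{enumerate}

Several ingredients are borrowed. The supersolution $1+t$ in Lemma \ref{escape} and the plan of comparing inward from a shell near the boundary are from \cite{DV}. Step 1 is a form of Doeblin's argument for Markov chains, and the ergodic approach to half-space problems goes back to \cite{BLP}. The use of smooth strict supersolutions in Step 3 follows the ideas of Evans \cite{Evans} and of Barles and Souganidis \cite{BS}. The simplification comes from Propositions \ref{joint} and \ref{comparison}, which show that a purely qualitative description of the boundary layer suffices. We obtain no rate of convergence, and we do not recover the Lipschitz bound of \cite{DV} for the boundary value. Neither is part of Theorem \ref{main}.

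\subsection{Structure of the paper and notation}

Section 2 derives the integral equation, the limit operator and the boundary layer equation. Section 3 treats well-posedness and carries out Step 1. Section 4 contains Steps 2 and 3 and the proof of Theorem \ref{main}.

We write $\av{f}=\frac1{4\pi}\int_{\Ss^2}f\,dn$ and
\[
d(x)=\dist(x,\RR^3\setminus\Omega),\qquad \LL\phi=\Div\big(\alpha^{-1}\nabla\phi\big),\qquad g(n)=\int_0^\infty g_\nu(n)\,d\nu .
\]
We fix a Borel representative of $g$ with $|g|\leq G$ everywhere. The sign of $g$ plays no role until the proof of Theorem \ref{main}, so we allow any bounded Borel function $g$. We extend $\alpha$ to a $C^1$-function on $\RR^3$ with $0<c_0\leq\alpha\leq c_1$.

The operator $\LL$ is uniformly elliptic, has Lipschitz coefficients on $\overline\Omega$ and has no term of order zero. We use the following standard facts from \cite{GT}.
\begin{enumerate}
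\item[(E1)] For $b\in C(\bnd)$ there is a unique $v\in C^2(\Omega)\cap C(\overline\Omega)$ with $\LL v=0$ in $\Omega$ and $v=b$ on $\bnd$. If $b\geq0$, then $v\equiv0$ or $v>0$ in $\Omega$ (Theorems 6.13, 3.1 and 3.5).
\item[(E2)] For a polynomial $\beta$ and a constant $\eta$ there is $\phi\in C^2_c(\RR^3)$ with $\LL\phi=-\eta$ in $\overline\Omega$ and $\phi=\beta$ on $\bnd$ (Theorem 6.14 and the extension Lemma 6.37).
\item[(E3)] There is $C_0=C_0(\Omega,\alpha)$ such that $\sup_\Omega|f|\leq\sup_{\bnd}|f|+C_0\sup_\Omega|\LL f|$ for all $f\in C^2(\Omega)\cap C(\overline\Omega)$ (Theorem 3.7).
\end{enumerate}

\section{Derivation of the limit problem}

\subsection{The integral equation for the temperature}

We will need the same equation in several domains. Let $D\subset\RR^3$ be open and convex, and let $a$ be a continuous function on $\RR^3$ which lies between two positive constants. For $x\in\RR^3$, $n\in\Ss^2$ and $s\geq0$ put
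\[
E(x,n,s)=\exp\Big(-\int_0^sa(x-rn)\,dr\Big),\qquad k(x,n,s)=-\partial_sE=a(x-sn)E(x,n,s).
\]
Then $k(x,n,\cdot)$ is a probability density on $(0,\infty)$. The average along the backward ray,
\[
Rf(x,n)=\int_0^\infty k(x,n,s)f(x-sn,n)\,ds,
\]
therefore preserves order and constants. For a bounded Borel function $f$ on $D$ we define two functions on all of $\RR^3$ by
\begin{equation}\label{defA}
\cA f=\av{R\big(\one_Df+\one_{D^c}\,g\big)},\qquad \cK f=\av{R(\one_Df)}.
\end{equation}
Here $f$ depends only on the position and $g$ only on the direction. Both operators preserve order, $\cK$ is linear, and $\cA f_1-\cA f_2=\cK(f_1-f_2)$.

Take $(D,a)=(\Omega,\alpha/\eps)$ and set $u^\eps=\sigma T_\eps^4$. For $x\in\Omega$, convexity gives a number $\ell=\ell(x,n)$ such that $x-sn\in\Omega$ for $0\leq s<\ell$ and $x-sn\notin\Omega$ for $s\geq\ell$. The first and third lines of \eqref{bvp} say that
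\[
I_\nu(x,n)=\int_0^\ell k(x,n,s)B_\nu\big(T_\eps(x-sn)\big)\,ds+g_\nu(n)E(x,n,\ell).
\]
Since $E(x,n,\ell)=\int_\ell^\infty k\,ds$, formula \eqref{sigma} gives $\int_0^\infty I_\nu\,d\nu=R(\one_\Omega u^\eps+\one_{\Omega^c}g)$. Integrating the transport equation in $\nu$ and $n$, we find $\nabla\cdot\mathcal F=\frac{4\pi\alpha}{\eps}(u^\eps-\cA u^\eps)$. Thus \eqref{bvp} is equivalent to
\begin{equation}\label{fixed}
u^\eps=\cA u^\eps\quad\text{in }\Omega.
\end{equation}
Changing $u^\eps$ on a null set does not change $\cA u^\eps$, so we may require \eqref{fixed} at every point.

\subsection{The equation in the interior}

The operator $\LL$ appears when we average a smooth function.

\begin{lemma}\label{consistency}
Let $a=\alpha/\eps$ and $\phi\in C^2_c(\RR^3)$. Then, uniformly in $\RR^3$,
\[
\av{R\phi}=\phi+\frac{\eps^2}{3\alpha}\LL\phi+o(\eps^2)\qquad\text{as }\eps\to0.
\]
\end{lemma}
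\begin{proof}
Let $Y=\alpha^{-1}n\cdot\nabla_x$. If $f$ is $C^1$ and compactly supported in $x$, an integration by parts in $s$ gives
\[
Rf(x,n)=f(x,n)-\int_0^\infty E(x,n,s)\,n\cdot\nabla_xf(x-sn,n)\,ds=f(x,n)-\eps R(Yf)(x,n).
\]
Using this twice, we get $R\phi=\phi-\eps Y\phi+\eps^2R(Y^2\phi)$. The function $Y^2\phi$ is bounded and uniformly continuous, and $k\leq\frac{c_1}\eps e^{-c_0s/\eps}$. Hence $R(Y^2\phi)\to Y^2\phi$ uniformly. Finally, $\av n=0$ and $\av{n\otimes n}=\frac13\mathrm{Id}$ give $\av{Y\phi}=0$ and $\av{Y^2\phi}=\frac1{3\alpha}\LL\phi$.
\end{proof}

\subsection{The boundary layer equation}

For $\lambda=(\eps,p)$ in the compact set $\Lambda=[0,1]\times\bnd$ we put
\begin{equation}\label{rescale}
X_\lambda(y)=p+\frac{\eps y}{\alpha(p)},\qquad a_\lambda(y)=\frac{\alpha(X_\lambda(y))}{\alpha(p)},\qquad
D_\lambda=\begin{cases}X_\lambda^{-1}(\Omega)&\eps>0,\\ \{y:y\cdot N_p<0\}&\eps=0.\end{cases}
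\end{equation}
Let $\cA_\lambda$ be the operator \eqref{defA} for the pair $(D_\lambda,a_\lambda)$. For $\eps>0$, rescaling $s$ by the factor $\eps/\alpha(p)$ shows that \eqref{fixed} is equivalent to the equation $U=\cA_\lambda U$ in $D_\lambda$ for $U=u^\eps\circ X_\lambda$.

For $\eps=0$ the domain is a half-space with outer normal $N=N_p$, and $a_\lambda\equiv1$. In this case we use the variables
\[
t=-y\cdot N,\qquad\mu=-n\cdot N,
\]
so that the point $y-sn$ has depth $t-s\mu$. For a function of $t$ alone, the equation $U=\cA_\lambda U$ in $D_\lambda$ reads
\begin{equation}\label{milne}
U(t)=\av{\one_{\mu>0}\,g_t}+\av{\one_{\mu\leq0}\int_0^\infty e^{-s}U(t-s\mu)\,ds},\qquad t>0,
\end{equation}
where
\begin{equation}\label{gt}
g_t(n)=e^{-t/\mu}g(n)+\int_0^{t/\mu}e^{-s}U(t-s\mu)\,ds\qquad(\mu>0)
\end{equation}
is the inward radiation at depth $t$. Only the values of $g$ on $\{\mu>0\}$ enter.

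\begin{remark}
The substitution $\tau=t-s\mu$ turns \eqref{milne} into
\[
U(t)-\int_0^\infty K(t-\tau)U(\tau)\,d\tau=\av{\one_{\mu>0}\,g\,e^{-t/\mu}},\qquad K(t)=\frac12\int_{|t|}^\infty\frac{e^{-r}}r\,dr .
\]
This is the boundary layer equation of \cite[Section 2.2]{DV}, whose unknown is $4\pi U$.
\end{remark}

\section{The boundary condition for the limit problem}

\subsection{Well-posedness by monotone iteration}

In this subsection either $D$ is bounded, or $D=\{y\cdot N<0\}$ and $a\equiv1$. This covers \eqref{fixed} and all the pairs $(D_\lambda,a_\lambda)$. One can think of $\cK^j1$ as the probability that a photon is still in $D$ after $j$ flights.

\begin{lemma}\label{escape}
As $j\to\infty$, $\cK^j1\to0$ at every point of $\RR^3$.
\end{lemma}
\begin{proof}
It suffices to prove this in $D$. One more application of $\cK$ and dominated convergence then give it everywhere.

If $D$ is bounded, then $\cK1\leq q:=1-e^{-(\sup a)\diam D}<1$ in $D$. Hence $\cK^j1\leq q^j$ in $D$.

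Let $D$ be a half-space and let $\psi=1+t$. The definition of $\cK$ makes sense for this non-negative function. Since $\av\mu=0$, we have $\av{\int_0^\infty e^{-s}(1+t-s\mu)\,ds}=\psi$. Therefore, for $t>0$,
\[
\psi-\cK\psi=\av{\one_{\mu>0}\int_{t/\mu}^\infty e^{-s}(1+t-s\mu)\,ds}=\av{\one_{\mu>0}(1-\mu)e^{-t/\mu}}=:h(t).
\]
The function $h$ is positive and decreasing. In $D$ we thus have $\cK^j\psi\leq\psi$ and $\sum_{i<j}\cK^ih=\psi-\cK^j\psi\leq\psi$, so that $\cK^jh\to0$. For every $L>0$,
\[
1\leq\frac{\psi}{L}+\frac{h}{h(L)}\quad\text{in }D,
\]
as one sees by treating $t\geq L$ and $t\leq L$ separately. Applying $\cK^j$ gives $\limsup_j\cK^j1\leq\psi/L$ in $D$. Now let $L\to\infty$.
\end{proof}

\begin{prop}\label{wellposed}
Let $m\leq g\leq M$. The equation $U=\cA U$ in $D$ has exactly one bounded solution. If it is extended to $\RR^3$ by $U=\cA U$, then
\begin{equation}\label{squeeze}
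m\leq\cA^jm\nearrow U,\qquad M\geq\cA^jM\searrow U\qquad\text{pointwise in }\RR^3.
\end{equation}
If $D$ is a half-space, $U$ depends only on $t$.
\end{prop}
\begin{proof}
We have $\cA m\geq m$ and $\cA M\leq M$. Since $\cA$ preserves order, $\cA^jm$ increases and $\cA^jM$ decreases. Their difference is $(M-m)\cK^j1$, so by Lemma \ref{escape} they have a common limit $U$. Dominated convergence gives $U=\cA U$. If $V$ is another bounded solution, then $|U-V|\leq(\sup_D|U-V|)\,\cK^j1\to0$ in $D$. In a half-space all the iterates depend only on $t$, and hence so does $U$.
\end{proof}

In particular $u^\eps$ exists, is unique and satisfies $|u^\eps|\leq G$. It is linear in $g$ and non-negative if $g\geq0$. We denote by $U_\lambda$ the solution for the pair $(D_\lambda,a_\lambda)$, and by
\[
\ou(t,p)=U_{(0,p)}(-tN_p)
\]
the bounded solution of \eqref{milne} with $N=N_p$.

\subsection{Asymptotic behavior of the half-space solution}

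Define the numerical constants $\kappa=\av{\one_{\mu>0}\,e^{-1/\mu}}\in(0,1)$ and $\theta=1-\kappa/2$.

\begin{prop}\label{decay}
For every $p\in\bnd$ the limit $\ou_\infty(p)=\lim_{t\to\infty}\ou(t,p)$ exists, and
\begin{equation}\label{rate}
|\ou(t,p)-\ou_\infty(p)|\leq2G\,\theta^{\,t-1}\qquad\text{for all }t>0.
\end{equation}
\end{prop}
\begin{proof}
Write $U=\ou(\cdot,p)$ and suppose that $m\leq g\leq M$ on $\{\mu>0\}$. The other values of $g$ do not enter \eqref{milne}, so Proposition \ref{wellposed} gives $m\leq U(t)\leq M$ for $t>0$. Put
\[
\gamma_-=\av{\one_{\mu>0}(g-m)e^{-1/\mu}},\qquad\gamma_+=\av{\one_{\mu>0}(M-g)e^{-1/\mu}}.
\]
These numbers are non-negative and $\gamma_-+\gamma_+=\kappa(M-m)$.

The non-negative function $U-m$ solves \eqref{milne} with datum $g-m$. Dropping the integrals of $U-m$ from the right-hand side, we get $U(t)-m\geq\gamma_-$ for $0<t\leq1$. By \eqref{gt},
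\[
g_1(n)-m\geq(1-e^{-1/\mu})\gamma_-\geq\gamma_-/2\qquad(\mu>0).
\]
In the same way $M-g_1\geq\gamma_+/2$. Thus $g_1$ takes its values in a closed subinterval of $[m,M]$ of length $\theta(M-m)$.

Splitting the integral which defines $g_{1+t}$ at $s=t/\mu$, we find
\[
g_{1+t}(n)=e^{-t/\mu}g_1(n)+\int_0^{t/\mu}e^{-s}U(1+t-s\mu)\,ds .
\]
Hence $U(1+\cdot)$ is the bounded solution of \eqref{milne} with datum $g_1$, and the argument can be repeated. Starting from $[-G,G]$, we obtain nested closed intervals $J_0\supset J_1\supset\cdots$ such that $J_j$ has length $2G\theta^j$ and contains $U(t)$ for all $t>j$. Their common point is $\ou_\infty(p)$, and \eqref{rate} follows.
\end{proof}

\section{Rigorous proof of the diffusion approximation}

\subsection{Behavior of $u^\eps$ near the boundary}

The next proposition is the main point of the paper. It includes the value $\eps=0$.

\begin{prop}\label{joint}
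The function $(\lambda,y)\mapsto U_\lambda(y)$ is continuous on $\Lambda\times\RR^3$.
\end{prop}
\begin{proof}
\textbf{Step 1: the domains vary continuously.} Choose $\rho\in C^1(\RR^3)$ which is negative in $\Omega$, is positive outside $\overline\Omega$, and satisfies $\nabla\rho(p)=N_p$ on $\bnd$. The function
\[
\Phi(\lambda,z)=\int_0^1z\cdot\nabla\rho\big(X_\lambda(rz)\big)\,dr
\]
is continuous on $\Lambda\times\RR^3$. It equals $\alpha(p)\rho(X_\lambda(z))/\eps$ for $\eps>0$ and $z\cdot N_p$ for $\eps=0$. In both cases
\[
D_\lambda=\{\Phi(\lambda,\cdot)<0\},\qquad\partial D_\lambda=\{\Phi(\lambda,\cdot)=0\}.
\]
Consequently $\one_{D_\lambda}(z)$ is continuous at every pair $(\lambda,z)$ with $z\notin\partial D_\lambda$.

\textbf{Step 2: the iterates are continuous.} Let $f_\lambda(y)$ be bounded and continuous in $(\lambda,y)$. We claim that $\cA_\lambda f_\lambda(y)$ is too. Denoting by $k_\lambda$ the kernel of $a_\lambda$, we have
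\[
\cA_\lambda f_\lambda(y)=\av{\int_0^\infty k_\lambda(y,n,s)\Big[(\one_{D_\lambda}f_\lambda)(y-sn)+\one_{D_\lambda^c}(y-sn)\,g(n)\Big]ds}.
\]
The kernel is continuous in $(\lambda,y)$ and bounded by $\frac{c_1}{c_0}e^{-c_0s/c_1}$. Fix $(\lambda,y)$. Since $\partial D_\lambda$ has Lebesgue measure zero, polar coordinates show that $y-sn\notin\partial D_\lambda$ for almost every $(n,s)$. For such $(n,s)$ the integrand is continuous at $(\lambda,y)$ by Step 1. The claim follows by dominated convergence.

\textbf{Step 3: conclusion.} By induction, $\cA_\lambda^j(-G)(y)$ and $\cA_\lambda^jG(y)$ are continuous in $(\lambda,y)$ for each $j$. By \eqref{squeeze},
\[
U_\lambda(y)=\sup_j\cA_\lambda^j(-G)(y)=\inf_j\cA_\lambda^jG(y).
\]
So $U_\lambda(y)$ is both lower and upper semicontinuous in $(\lambda,y)$.
\end{proof}

For $x\in\Omega$ let $p(x)$ be any closest point of $\bnd$, and put
\[
t_\eps(x)=\frac{\alpha(p(x))\,d(x)}{\eps}.
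\]

\begin{corollary}\label{layer}
The function $\ou_\infty$ is continuous on $\bnd$. Moreover, for every fixed $L>0$,
\[
\sup_{0<d(x)\leq L\eps}\big|u^\eps(x)-\ou\big(t_\eps(x),p(x)\big)\big|\to0\qquad\text{as }\eps\to0.
\]
\end{corollary}
\begin{proof}
Each $\ou(t,\cdot)$ is continuous by Proposition \ref{joint}, and $\ou(t,\cdot)\to\ou_\infty$ uniformly by \eqref{rate}. This proves the first claim.

Let $p=p(x)$ and $y=-t_\eps(x)N_p$. Then $x=p-d(x)N_p=X_{(\eps,p)}(y)$, and $|y|\leq c_1L$ if $d(x)\leq L\eps$. The difference in the statement is $U_{(\eps,p)}(y)-U_{(0,p)}(y)$. It tends to zero uniformly, because $U_\lambda(y)$ is uniformly continuous on the compact set $\Lambda\times\{|y|\leq c_1L\}$.
\end{proof}

\subsection{Comparison with supersolutions of the limit problem}

\begin{prop}\label{comparison}
Let $\phi\in C_c^2(\RR^3)$ satisfy $\LL\phi<0$ in $\overline\Omega$ and $\phi>\ou_\infty$ on $\bnd$. Then there is $L>0$ such that, for all sufficiently small $\eps$,
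\[
u^\eps\leq\phi\quad\text{in }\{d\geq L\eps\}.
\]
\end{prop}
\begin{proof}
Let $3\delta=\min_{\bnd}(\phi-\ou_\infty)>0$ and $C=G+\|\phi\|_\infty$. Fix $L$ so large that
\begin{equation}\label{choiceL}
2G\theta^{\,c_0L-1}\leq\delta,\qquad(C+\delta)e^{-c_0L}\leq\delta .
\end{equation}
We work with $(D,a)=(\Omega,\alpha/\eps)$ and consider
\[
w=\one_\Omega u^\eps+\one_{\Omega^c}\,g-\phi .
\]
We have $w\leq C$ everywhere, and in $\Omega$ the function $w=u^\eps-\phi$ does not depend on $n$. For small $\eps$, Lemma \ref{consistency} gives $\av{R\phi}\leq\phi$ in $\Omega$. Subtracting this from \eqref{fixed}, we obtain
\begin{equation}\label{sub}
w\leq\av{Rw}\quad\text{in }\Omega.
\end{equation}

\textbf{Step 1: the shell $\Sigma_\eps=\{L\eps\leq d\leq3L\eps\}$.} Let $x\in\Sigma_\eps$, $p=p(x)$ and $t=t_\eps(x)\geq c_0L$. We write
\[
w(x)=\big[u^\eps(x)-\ou(t,p)\big]+\big[\ou(t,p)-\ou_\infty(p)\big]+\big[\ou_\infty(p)-\phi(p)\big]+\big[\phi(p)-\phi(x)\big].
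\]
The first and last terms tend to zero uniformly in $\Sigma_\eps$, by Corollary \ref{layer} and the uniform continuity of $\phi$. The second term is at most $\delta$ by \eqref{rate} and \eqref{choiceL}. The third is at most $-3\delta$. Hence, for small $\eps$,
\begin{equation}\label{shell}
w\leq-\delta\quad\text{in }\Sigma_\eps .
\end{equation}

\textbf{Step 2: the inner region $\Omega_\eps=\{d>2L\eps\}$.} Fix $\eps$ so small that \eqref{sub} and \eqref{shell} hold and $\Omega_\eps\neq\emptyset$. Let $m=\sup_{\Omega_\eps}\max(w,0)$.

Given $x\in\Omega_\eps$ and $n\in\Ss^2$, let $s_0$ be the first $s>0$ with $d(x-sn)=2L\eps$, and let $s_1=s_0+L\eps$. For $s<s_0$ the point $x-sn$ lies in $\Omega_\eps$. For $s_0\leq s\leq s_1$ it lies in $\Sigma_\eps$, since $d$ is $1$-Lipschitz. The numbers $E_i=E(x,n,s_i)$ satisfy
\[
E_1\leq e^{-c_0L}E_0,\qquad E_0\geq e^{-c_1\diam(\Omega)/\eps}.
\]
Splitting the integral along the ray at $s_0$ and $s_1$, we get
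\[
Rw(x,n)\leq m(1-E_0)-\delta(E_0-E_1)+CE_1\leq m(1-E_0),
\]
because $(C+\delta)E_1\leq\delta E_0$ by \eqref{choiceL}. We average over $n$, use \eqref{sub} and take the supremum over $x\in\Omega_\eps$. This gives
\[
m\leq\big(1-e^{-c_1\diam(\Omega)/\eps}\big)m,
\]
and therefore $m=0$. Together with \eqref{shell}, this proves the proposition.
\end{proof}

\subsection{Convergence to the solution of the Dirichlet problem}

Since $\ou_\infty$ is continuous, (E1) provides a unique $v\in C^2(\Omega)\cap C(\overline\Omega)$ with
\[
\LL v=0\ \text{ in }\Omega,\qquad v=\ou_\infty\ \text{ on }\bnd .
\]

\begin{theorem}\label{uniform}
As $\eps\to0$,
\begin{equation}\label{expansion}
\sup_{x\in\Omega}\Big|u^\eps(x)-v(x)-\Big[\ou\big(t_\eps(x),p(x)\big)-\ou_\infty\big(p(x)\big)\Big]\Big|\to0 .
\end{equation}
In particular, $u^\eps\to v$ uniformly on compact subsets of $\Omega$.
\end{theorem}
\begin{proof}
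Let $\eta>0$. By the Weierstrass theorem there is a polynomial $\beta$ with $\ou_\infty<\beta<\ou_\infty+\eta$ on $\bnd$. Let $\phi$ be given by (E2), so that $\LL\phi=-\eta$ in $\overline\Omega$ and $\phi=\beta$ on $\bnd$. By (E3) we have $\phi\leq v+(1+C_0)\eta$ in $\Omega$. Proposition \ref{comparison} then gives an $L$ such that $u^\eps\leq v+(1+C_0)\eta$ in $\{d\geq L\eps\}$ for small $\eps$.

Replacing $g$ by $-g$ changes the signs of $u^\eps$, $\ou_\infty$ and $v$, and yields the corresponding lower bound. After enlarging $L$ we therefore have, for small $\eps$,
\begin{equation}\label{interior}
|u^\eps-v|\leq(1+C_0)\eta\quad\text{in }\{d\geq L\eps\}.
\end{equation}
Since $\eta$ is arbitrary, this proves the convergence on compact sets.

To prove \eqref{expansion}, enlarge $L$ so that also $2G\theta^{\,c_0L-1}\leq\eta$. Where $d\geq L\eps$, the expression in \eqref{expansion} is at most $(2+C_0)\eta$, by \eqref{interior} and \eqref{rate}. Where $d\leq L\eps$, it is at most
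\[
\big|u^\eps(x)-\ou\big(t_\eps(x),p(x)\big)\big|+\big|v(x)-v(p(x))\big|.
\]
This tends to zero uniformly, by Corollary \ref{layer} and the uniform continuity of $v$. Letting $\eps\to0$ and then $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define
\[
T_\Omega[g_\nu](p)=\Big(\frac{\max(\ou_\infty(p),0)}{\sigma}\Big)^{1/4}.
\]
This function is continuous on $\bnd$ by Corollary \ref{layer}. If $g_\nu\geq0$, then $u^\eps$ and $\ou_\infty$ are non-negative by Proposition \ref{wellposed}, and $v\geq0$ by (E1). Put $T=(v/\sigma)^{1/4}$. Then
\[
|T_\eps-T|\leq\sigma^{-1/4}|u^\eps-v|^{1/4},
\]
so Theorem \ref{uniform} gives $T_\eps\to T$ uniformly on compact subsets of $\Omega$.

By (E1), either $v\equiv0$ or $v>0$ in $\Omega$. In both cases $T\in C^2(\Omega)\cap C(\overline\Omega)$. For any non-negative function $T$ in this class, \eqref{limit} says exactly that $\LL(\sigma T^4)=0$ in $\Omega$ and $\sigma T^4=\ou_\infty$ on $\bnd$. Hence $T=(v/\sigma)^{1/4}$ is the unique non-negative solution of \eqref{limit}.
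\end{proof}

\begin{remark}
The uniform approximation \eqref{expansion} does not conflict with the counterexample of \cite{WG}. That example concerns the intensity at nearly grazing directions, whereas $u^\eps$ is an average over all directions. In our proof the directions are treated only through dominated convergence, which is also why no regularity of $g$ is required.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BSS} C. Bardos, R. Santos and R. Sentis, \emph{Diffusion approximation and computation of the critical size}, Trans. Amer. Math. Soc. 284 (1984), 617--649.

\bibitem{BS} G. Barles and P. E. Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991), 271--283.

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. C. Papanicolaou, \emph{Boundary layers and homogenization of transport processes}, Publ. Res. Inst. Math. Sci. 15 (1979), 53--157.

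\bibitem{DV} E. Dematt\`e and J. J. L. Vel\'azquez, \emph{On the diffusion approximation of the stationary radiative transfer equation with absorption and emission}, arXiv:2309.11437.

\bibitem{Evans} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GW} Y. Guo and L. Wu, \emph{$L^2$ diffusive expansion for neutron transport equation}, arXiv:2301.11996.

\bibitem{Hopf} E. Hopf, \emph{Mathematical Problems of Radiative Equilibrium}, Cambridge University Press, 1934.

\bibitem{JV} J. W. Jang and J. J. L. Vel\'azquez, \emph{On the temperature distribution of a body heated by radiation}, SIAM J. Math. Anal. 56 (2024).

\bibitem{LLS} Q. Li, J. Lu and W. Sun, \emph{Validity and regularization of classical half-space equations}, J. Stat. Phys. 166 (2017), 398--433.

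\bibitem{OW} Z. Ouyang and L. Wu, \emph{Kinetic wedge layers and diffusive limit of neutron transport in polygonal domains}, arXiv:2609.00698.

\bibitem{Wu} L. Wu, \emph{Asymptotic analysis of transport equation in bounded domains}, arXiv:2002.02766.

\bibitem{WG} L. Wu and Y. Guo, \emph{Geometric correction for diffusive expansion of steady neutron transport equation}, Comm. Math. Phys. 336 (2015), 1473--1553.

\end{thebibliography}
\end{document}
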